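\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbf W}
\newcommand{\osc}{\operatorname{osc}}

\title{Endpoint estimates for the Walsh model of $M_q^*$ Carleson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak type estimates for the Walsh model of $M_q^*$ Carleson on the whole critical line $1/p+1/q=3/2$, $1<q<2$. For $q=2$ we extend the theorem of Demeter, Lacey, Tao and Thiele to $L(\log L)^{3/2}\log\log\log L$.
\end{abstract}

\maketitle

\section{Introduction}

Write $x\in\R_+$ in binary as $x=\sum_n \beta_n(x)2^n$, and put
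$$e(x,\xi)=(-1)^{\sum_n\beta_n(x)\beta_{-1-n}(\xi)}.$$
The Walsh--Fourier transform $\widehat g(\xi)=\int e(x,\xi)g(x)\,dx$ is its own inverse. Our test functions $g$ are finite linear combinations of indicators of dyadic intervals.

\begin{definition}
A product $P=I_P\times\omega_P$ of dyadic intervals is a \emph{tile} if its area is one and a \emph{bitile} if its area is two. The wave packet of a tile is $w_P=|I_P|^{-1/2}1_{I_P}e(\cdot,\inf\omega_P)$. A bitile splits into a lower tile $P_1$ and an upper tile $I_P\times\omega_{P,2}$.
\end{definition}

\begin{definition}
For locally integrable $f$ consider the multipliers
$$m_k^x(\theta)=\sum_{P:\,|I_P|<2^k}\langle f,w_{P_1}\rangle w_{P_1}(x)1_{\omega_{P,2}}(\theta),$$
where $P$ runs over bitiles. Their $M_q^*$ norm is
$$\W_qf(x)=\sup_{\|g\|_q=1}\big\|\sup_k|(m_k^x\widehat g)^{\vee}|\big\|_{L^q}.$$
We write $\W_{q,\infty}f(x)$ when the last norm is replaced by that of $L^{q,\infty}$.
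\end{definition}

Demeter, Lacey, Tao and Thiele \cite{DLTT1} proved that $\W_2$ is bounded on $L^p$ for $1<p<\infty$. Oberlin \cite{Ob} proved that $\W_q$, $1<q<2$, is bounded on $L^p$ when $1/p+1/q<3/2$, even with a variation norm in $k$. Both proofs lose a power $N^\epsilon$ in an estimate for $N$ trees, so they say nothing about the boundary of this region. Our main result covers the critical line.

\begin{theorem}\label{line}
Let $1<p,q<2$ and $\frac1p+\frac1q=\frac32$. Then
\begin{align}
\|\W_{q,\infty}f\|_{p,\infty}&\lesssim_p\|f\|_p,\label{ww}\\
\|\W_{q}f\|_{p,\infty}&\lesssim_p\|f\|_{p,1}.\label{rw}
\end{align}
\end{theorem}

The line ends at $(p,q)=(1,2)$, which is the missing endpoint of the theorem in \cite{DLTT1}. There we prove the following.

\begin{theorem}\label{vertex}
For all $\lambda>0$ and $f\in L^1\cap L^\infty$,
$$|\{\W_2f>\lambda\}|\lesssim\frac{\|f\|_1}{\lambda}\log^{3/2}\Big(2+\frac{\|f\|_\infty}{\lambda}\Big).$$
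Consequently $\|\W_2f\|_{p,\infty}\lesssim(p-1)^{-3/2}\|f\|_p$ for $1<p\le2$, and $\W_2$ maps $L(\log L)^{3/2}\log\log\log L\,[0,1)$ into $L^{1,\infty}[0,1)$.
\end{theorem}

The natural strengthenings of Theorem \ref{line} are false.

\begin{theorem}\label{false}
Let $1<p,q<2$.
\begin{itemize}
\item[(i)] If $\frac1p+\frac1q>\frac32$, then \eqref{ww} fails.
\item[(ii)] If $\frac1p+\frac1q=\frac32$, then $\W_{q,\infty}$ is unbounded on $L^p$.
\item[(iii)] If $\frac1p+\frac1q=\frac32$ and $p\ge\frac43$, then $\W_q$ is not of weak type $(p,p)$.
\end{itemize}
\end{theorem}

Thus, for $1<p,q<2$, the weak type estimate in both variables holds if and only if $1/p+1/q\le3/2$. We do not decide whether $\W_q$ itself is of weak type $(p,p)$ on the line when $p<4/3$, and we do not treat $q>2$. Nor do we know the best exponent in Theorem \ref{vertex}. It is at least $1/2$, by Bochkarev's divergent series \cite{Boc}, since $\W_2$ dominates the Walsh--Carleson operator. For that smaller operator the analogous bounds are known with exponent $1$ \cite{SS,DP}.

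These operators model the ones in Bourgain's Return Times Theorem \cite{Bo2} and in its version for series \cite{DLTT2}. The condition $1/p+1/q<3/2$ appears in that setting in \cite{De,NOT}, and for the bilinear maximal function in \cite{La}. Alves and Grafakos \cite{AG} recently removed it for the bilinear maximal function, using additive combinatorics and frequencies selected from large scales to small ones.

Our argument avoids Bourgain's multi-frequency lemma, the tool behind \cite{DLTT1,Ob}. We replace the top frequencies of the trees by their linear span over $\F_2$. Its dimension is controlled by a multiscale version of the entropy proof \cite{IMR} of Chang's lemma \cite{Ch}. The operator then splits into a martingale in the variable of $g$, to which Doob's inequality applies, and a martingale in $x$. The second part is the difficult one, because $g$ is chosen after $x$. We use Maurey's empirical method \cite{Pi} to reduce to a small family of functions $g$. A pathwise Burkholder--Davis--Gundy inequality \cite{BS} then treats all of them at once, with no logarithmic loss.

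Sections \ref{mart} and \ref{facts} collect the tools, and Section \ref{trees} constructs the trees and their spans. The estimates for fixed $x$ are in Section \ref{point}. Theorem \ref{false} is proved in Section \ref{ex}, and the other two theorems in Section \ref{main}.

\section{Martingale estimates}\label{mart}

Let $G=\F_2^K$, with its uniform probability measure, standard basis $e_j$, and characters $w_\theta(x)=(-1)^{\theta\cdot x}$, $\theta\in G$. Put
$$r_j=w_{e_j},\qquad E_j=\operatorname{span}(e_1,\dots,e_j),\qquad H_j=E_j^\perp.$$
The sets $I_j(x)=x+H_j$ are the \emph{intervals of level $j$}, and $\E_j$ denotes averaging over them. Norms on intervals are normalized. A sequence is \emph{predictable} if its $j$-th term depends only on $x_1,\dots,x_{j-1}$. Martingale differences are the products of $r_j$ with a predictable sequence.

We will use the John--Nirenberg and Azuma inequalities in the following standard forms.

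\begin{lemma}\label{tails}
{\rm(a)} Let $0=P_0\le P_1\le\dots\le P_K$ be adapted, with $P_k-P_{k-1}\le b$ and $\E_k(P_K-P_k)\le b$. Then $|\{P_K>3nb\}|\le2^{-n}$ for integers $n\ge0$.

{\rm(b)} For martingale differences $b_j$ and $v,\Lambda>0$,
$$\Big|\Big\{\max_k\Big|\sum_{j\le k}b_j\Big|>\sqrt{2\Lambda v},\ \sum_jb_j^2\le v\Big\}\Big|\le2e^{-\Lambda}.$$
\end{lemma}

The next statement is due to Beiglb\"ock and Siorpaes \cite[Theorem 1.2, Lemmas 6.1 and 6.2]{BS}.

\begin{lemma}\label{path}
Let $q>1$. For real $u_1,\dots,u_K$ put $u_k^*=\max_{l\le k}|u_1+\dots+u_l|$, with $u_0^*=0$. There are functions $\Phi_j=\Phi_j(u_1,\dots,u_{j-1})$ with $|\Phi_j|\le2q(u^*_{j-1})^{q-1}$ such that
$$(u_K^*)^q\le6q\,(u_K^*)^{q-1}\Big(\sum_ju_j^2\Big)^{1/2}+\sum_j\Phi_ju_j.$$
\end{lemma}

\begin{lemma}\label{parts}
Consider disjoint intervals $J$ of indices, and numbers $b_j$ whose partial sums $B_k=\sum_{j\in J,\,j\le k}b_j$, $k\in J$, are at most $\delta$ in absolute value. Then
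$$\Big\|\max_J\max_{k\in J}\Big|\sum_{j\in J,\,j\le k}b_j\E_{j-1}g\Big|\Big\|_2\lesssim\delta\|g\|_2.$$
\end{lemma}

\begin{proof}
The sum equals $B_k\E_kg-\sum_{j\in J,\,j\le k}B_j(\E_j-\E_{j-1})g$. The last sum is an increment of one martingale transform of $g$, the same for all $J$. Apply Doob's inequality.
\end{proof}

\section{General facts about the finite Walsh model}\label{facts}

We write $d(D)$ for the operator on $G$ with multiplier $d(\theta)$. For a subspace $V$, the operator $P_V=1_V(D)$ is the conditional expectation on the cosets of $V^\perp$. For a sequence $d=(d_j)$ of multipliers let
$$d^*g=\max_{k\le l}\Big|\sum_{j=k}^ld_j(D)g\Big|,\qquad S_dg=\Big(\sum_j|d_j(D)g|^2\Big)^{1/2},$$
and let $\|d\|_q$ be the norm of $d^*$ on $L^q(G)$. We call $d$ \emph{local} if each $d_j$ is $E_{j-1}$-invariant. Then $d_j(D)$ acts separately on the intervals of level $j-1$.

Given $f$ on $G$ and $x\in G$, define
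$$A_j(\theta)=\E_{z\in H_j}f(x+z)w_\theta(z),\qquad a_j(\theta)=A_{j-1}(\theta+e_j),\qquad X_j(\theta)=\theta_ja_j(\theta).$$
The sequences $a$ and $X$ are local, and $a_j=A_j-A_{j-1}$. Moreover
\begin{equation}\label{md}
w_\theta(x)a_j(\theta)=(\E_j-\E_{j-1})(fw_\theta)(x)
\end{equation}
is a martingale difference in $x$. Multiplication by $\theta_j$ corresponds to the operator $g\mapsto\frac12(g-g(\cdot+e_j))$. Hence the kernel of $X_j(D)$ has mass at most $\E_{j-1}|f|(x)$.

To pass to this model, restrict $x$ to $[0,2^n)$, restrict $k$ to $k\le n+1$, and use only functions $g$ on $[0,2^n)$ that are constant on dyadic intervals of length $2^{-n}$. The resulting quantities increase to $\W_qf$ and $\W_{q,\infty}f$. Only bitiles inside $[0,2^n)^2$ contribute, so $f$ may be replaced by its averages at scale $2^{-n}$. Rescale to $[0,1)$, put $K=2n$, and write $x=\sum x_j2^{-j}$ and $\theta=\sum\theta_j2^{j-1}$. The bitiles with $|I_P|=2^{1-j}$ then contribute exactly $X_j(\theta)$. The multipliers $m_k^x$ are the tails $\sum_{j>l}X_j$, whose maximal function is comparable to $X^*g$. It therefore suffices to estimate $X^*$, uniformly in $K$.

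If $V_0\subseteq V_1\subseteq\cdots$ are subspaces and $d_j$ is supported in $V_j\setminus V_{j-1}$, then the functions $d_j(D)g$ are martingale differences for the projections $P_{V_j}$. Doob's inequality gives
\begin{equation}\label{doob}
\|d\|_2\le4\max_j\|d_j\|_\infty.
\end{equation}

The next lemma is the multi-frequency Calder\'on--Zygmund argument of \cite{NOT}; compare \cite{Ob}.

\begin{lemma}\label{cz}
Let $d$ be local, with $d_j$ supported in $\Xi+E_j$ and $\#\Xi\le n$. If $T$ is $d^*$ or $S_d$, and $1<q<2$, then
$$\|T\|_{q\to q}\lesssim_q n^{1/q-1/2}\|T\|_{2\to2}.$$
\end{lemma}

\begin{proof}
Assume $\|T\|_{2\to2}=1$. By interpolation it suffices to show that $|\{Tg>\lambda\}|\lesssim\|g\|_1/\alpha$, where $\alpha=\lambda/\sqrt n$. We may assume $\|g\|_1\le\alpha$. For each maximal interval $I$ on which $|g|$ has average above $\alpha$, let
$$b_I=g1_I-1_{\Xi+E_l}(D)(g1_I),$$
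where $l$ is the level of $I$. This function is supported in $I$. The function $d_j(D)b_I$ vanishes for $j\le l$ and is supported in $I$ for $j>l$. On $I$, the function $h=g-\sum b_I$ is a sum of at most $n$ orthogonal characters with coefficients at most $2\alpha$. Thus $\|h\|_2^2\lesssim n\alpha\|g\|_1$. Since $Tg=Th$ outside $\bigcup I$, Chebyshev's inequality finishes the proof.
\end{proof}

We also need a variant of Bourgain's summation device \cite{Bo1}.

\begin{lemma}\label{sum}
Let $q_\pm\in(1,2)$ satisfy $1/q_\pm=1/q\pm\delta$, where $\delta>0$. If $T_n$ are sublinear and $\|T_n\|_{q_\pm\to q_\pm}\le2^{\pm\delta n}b_n$, then $\sum_n|T_n|$ has weak type $(q,q)$ with constant $\lesssim\|b\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Assume $\|b\|_{\ell^2}=1$. Let $g_n^+=g1_{|g|>2^{n/q}}$ and $g_n^-=g-g_n^+$. We have $q_\pm'\ge2$ and $q_\pm\pm\delta qq_\pm=q$. H\"older's inequality therefore gives
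$$\Big\|\sum_n|T_ng_n^\pm|\Big\|_{q_\pm}^{q_\pm}\le\sum_n2^{\pm\delta nq_\pm}\|g_n^\pm\|_{q_\pm}^{q_\pm}\lesssim\|g\|_q^q.$$
This proves the estimate at height $1$, which suffices by homogeneity.
\end{proof}

\section{Trees and entropy}\label{trees}

In this section and the next we assume
$$0\le f\le N,\qquad N\ge2,\qquad L=\log_2N.$$
Let $\tau(x)$ be the first $l$ with $\E_lf(x)>1$, or $K$ if there is none. \emph{We redefine $a_j$ and $X_j$ to be zero for $j>\tau$.} Each $X_j(D)$ is then a contraction on every $L^q$. We may assume $\int f\le1$, since otherwise $X=0$. In particular $\|f\|_2^2\le N$.

\subsection{Trees}
Let $\sigma=2^{-i}$, $i\ge1$. We build a list of frequencies. At each time $l<\tau$ we scan $G$ in a fixed order. We append $\xi$ if $|A_l(\xi)|>\sigma$ and $\xi$ is not congruent modulo $E_l$ to an entry already listed. We then say that $\xi$ is \emph{born} at time $l$. Let $\Xi_l^\sigma$ be the list after time $l$; it depends only on $x_1,\dots,x_l$. Put $\Xi^\sigma=\Xi_K^\sigma$.

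The functions $w_\xi1_{I_l(x)}$ associated with the different births are orthogonal. Bessel's inequality gives
\begin{equation}\label{count}
\int\#\Xi^\sigma\,dx\le N\sigma^{-2}.
\end{equation}

Let $\Omega_j^\sigma=\Xi_{j-1}^\sigma+E_j$. This is the set of $\theta$ such that $|A_l(\theta')|>\sigma$ for some $l<\min(j,\tau)$ and some $\theta'\in\theta+E_j$. It is predictable, and it grows as $j$ increases or $\sigma$ decreases. With $\Omega_j^1=\emptyset$ we obtain
$$a_j=\sum_\sigma a_j^\sigma,\qquad a_j^\sigma=a_j1_{\Omega_j^\sigma\setminus\Omega_j^{2\sigma}},\qquad|a_j^\sigma|\le2\sigma.$$
Put $X_j^\sigma=\theta_ja_j^\sigma$.

Fix $\theta$ and stop the martingale $\E_j(fw_\theta)$ at the last $j\le\tau$ with $\theta\notin\Omega_j^{2\sigma}$. This is a stopping time. If it is positive, the stopped martingale is bounded by $4\sigma$. Hence, by \eqref{md},
\begin{equation}\label{bmo}
\E_l\sum_{j>l}a_j^\sigma(\theta)^2\le16\sigma^2\qquad\text{for all }l,\theta.
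\end{equation}

Let $d$ be local, with $d_j$ supported in $\Omega^\sigma_j$. If $j_0$ is the first index with $\theta\in\Omega_{j_0}^\sigma$, choose $\xi\in\Xi_{j_0-1}^\sigma$ with $\theta\in\xi+E_{j_0}$. Then
\begin{equation}\label{follow}
d_j(\theta)=0\quad(j<j_0),\qquad d_j(\theta)=d_j(\xi)\quad(j>j_0).
\end{equation}

\begin{lemma}\label{square}
Let $d_j=\epsilon_ja_j$, where $\epsilon$ is local, $|\epsilon_j|\le1$, and $\epsilon$ may depend on $x$. For $1<q<2$,
$$\int\|S_d\|_{q\to q}\,dx\lesssim_qN^{1/q-1/2}.$$
\end{lemma}

\begin{proof}
For integers $u\ge0$, let $\Xi^{\sigma,u}$ consist of those $\xi\in\Xi^\sigma$ for which the sum of $a_j^\sigma(\xi)^2$ over the times after birth is at least $u\sigma^2$. Conditioning on the birth, we get from \eqref{count}, \eqref{bmo} and Lemma \ref{tails}(a) that
$$\int\#\Xi^{\sigma,u}\,dx\lesssim e^{-cu}N\sigma^{-2}.$$
Let $d_j^{\sigma,u}$ be the restriction of $\epsilon_ja_j^\sigma$ to $(\Xi^{\sigma,u}+E_j)\setminus(\Xi^{\sigma,u+1}+E_j)$. If $d_j^{\sigma,u}(\theta)\ne0$ for some $j$, then the frequency $\xi$ in \eqref{follow} is not in $\Xi^{\sigma,u+1}$. Therefore $\sum_jd_j^{\sigma,u}(\theta)^2\le(u+5)\sigma^2$ for every $\theta$. By Plancherel's theorem, Lemma \ref{cz} and Jensen's inequality, the integral in the statement is
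$$\lesssim\sum_{\sigma,u}\sigma\sqrt{u+5}\,(e^{-cu}N\sigma^{-2})^{1/q-1/2}\lesssim N^{1/q-1/2}.\qedhere$$
\end{proof}

\subsection{The span of the trees}
Fix $\sigma$ and put
$$V_l=\operatorname{span}\Xi_l^\sigma+E_l,\qquad V_l'=V_l+E_{l+1}.$$
Call $j\le K$ a \emph{branching time} if $e_j\in V_{j-1}$, and let $R$ be the number of branching times. Since $\dim V_K=K$, exactly $R$ births enlarge the current span. In particular $\dim(V_l/E_l)\le R$ for all $l$.

For $j\le\tau$ let $\rho_j$ and $\nu_j$ be the $L^1$ and $L^2$ norms on $I_{j-1}(x)$ of
$$P_{V'_{j-1}}f-P_{V_{j-1}}f.$$
For $j>\tau$ let $\rho_j=\nu_j=0$. Both sequences are predictable. If $j\le\tau$ is not a branching time, then $a_j1_{V_{j-1}}$ is a translate of $A_{j-1}1_{V_{j-1}'\setminus V_{j-1}}$. So for every non-branching $j$,
\begin{equation}\label{kernel}
\text{the kernel of }a_j1_{V_{j-1}}\text{ has mass }\rho_j,\qquad\sum_{\theta\in V_{j-1}/E_{j-1}}a_j(\theta)^2=\nu_j^2.
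\end{equation}

\begin{lemma}\label{entropy}
We have $\int(\sigma^2R+\sum_j\rho_j^2)\,dx\lesssim L$ and $\int\sum_j\nu_j^2\,dx\le N$.
\end{lemma}

\begin{proof}
Let $\phi(t)=t\log t$, and consider $\E_l\phi(P_Vf)(x)$ for subspaces $V\supseteq E_l$. Start with $l=0$ and $V=\{0\}$. At time $l<\tau$, adjoin to $V$ the frequencies born at that time, one by one. Then adjoin $e_{l+1}$ and pass to time $l+1$. The last operation does not change the integral in $x$. The initial value is at least $-1$, and the integral of the final value is at most $\log N$.

Since $\E_lf\le1$ for $l<\tau$, Pinsker's inequality shows that an enlargement $V\subseteq V'$ increases our quantity by at least
$$\tfrac12\big(\E_l|P_{V'}f-P_Vf|\big)^2.$$
When $e_{l+1}$ is adjoined, this equals $\rho_{l+1}^2/2$. When a newborn $\xi\notin V$ is adjoined, it is at least $\sigma^2/2$, because
$$|\E_l(w_\xi(P_{V'}f-P_Vf))|=|A_l(\xi)|>\sigma.$$
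This proves the first estimate. The same telescoping with $\phi(t)=t^2$ proves the second.
\end{proof}

Define the predictable \emph{clock}
$$c_j=\sum_{l\le j}\big(\rho_l^2+4\sigma^21_{\{l\text{ is a branching time}\}}\big).$$
By \eqref{kernel}, $|a_j^\sigma|^21_{V_{j-1}}\le c_j-c_{j-1}$. By \eqref{count} and Lemma \ref{entropy}, there are an absolute constant $C_0$ and a set $\mathcal G$ with $|\mathcal G|\ge0.99$ on which, for all $\sigma=2^{-i}$,
\begin{equation}\label{good}
\#\Xi^\sigma\le n_\sigma:=C_0i^2N\sigma^{-2},\qquad c_K\le T_\sigma:=C_0i^2L.
\end{equation}

\section{Pointwise estimates outside exceptional sets}\label{point}

Put $\Psi_2(N)=L^{3/2}$, and $\Psi_q(N)=N^{1/q-1/2}$ for $1<q<2$. The goal of this section is the following local estimate.

\begin{theorem}\label{local}
For $1<q\le2$ and $1\le a<\infty$,
$$\int\|X\|_q^a\,dx\lesssim_{q,a}\Psi_q(N)^a.$$
\end{theorem}

\subsection{An estimate in $L^2$}

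\begin{lemma}\label{two}
Let $d_j=\epsilon_ja_j^\sigma$, where $\epsilon$ is local, predictable and $\{0,1\}$-valued. Suppose that $0<\beta\le4\sigma$ and that $\E_l\sum_{j>l}d_j(\theta)^2\le\beta^2$ for all $l,\theta$. Then
$$\|d\|_2\lesssim\beta L^{3/2}\log^2(8/\beta)$$
for all $x\in\mathcal G$ outside a set of measure at most $(\beta/4N)^{10}$.
\end{lemma}

\begin{proof}
Since $|d_j|$ is predictable, $|d_j|\le\beta$. The part $d_j1_{V_{j-1}^c}$ is supported in $V_j\setminus V_{j-1}$, and \eqref{doob} applies to it. So we may assume that $d_j$ is supported in $V_{j-1}$.

Put $\Lambda=\log(4N/\beta)$. The numbers $n_\sigma$, $T_\sigma$, $1/\beta$ and $1/\sigma$ are all at most $e^{O(\Lambda)}$. Choose a power of two $\ell_0\sim e^{-C_1\Lambda}$, with $C_1$ a large absolute constant.

For powers of two $\ell\in[\ell_0,2T_\sigma]$, the \emph{$\ell$-blocks} are the sets $J=\{j:u\ell\le c_j<(u+1)\ell\}$, $u=0,1,\dots$. Let $J^\circ$ be $J$ without its first element. Membership in $J$ and in $J^\circ$ is predictable, and $\sum_{j\in J^\circ}d_j(\theta)^2\le\ell$.

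For each of the first $n_\sigma$ entries $\xi$ of the list, let $b_j=w_\xi(x)d_j(\xi)$ after its birth and $b_j=0$ otherwise. These are martingale differences. Let $\osc J$ be the largest absolute value of a sum of the $b_j$ over a subinterval of $J$. We apply Lemma \ref{tails}, with dyadic values of $v$ in part (b), and take a union bound over $e^{O(\Lambda)}$ events. Outside a set of measure $\frac12e^{-10\Lambda}$ we obtain, for all $\xi$ and all blocks,
\begin{equation}\label{osc}
\sum_jb_j^2\lesssim\Lambda\beta^2,\qquad(\osc J^\circ)^2\lesssim\Lambda\Big(\sum_{j\in J^\circ}b_j^2+\ell_0\Big).
\end{equation}

If $\ell>\beta^2/\Lambda$, then \eqref{osc} and the choice of $\ell_0$ give
$$\sum_{\ell\text{-blocks}}(\osc J)^2\lesssim\Lambda^2\beta^2.$$
If $\ell\le\beta^2/\Lambda$, then \eqref{osc} gives $\osc J\le C\beta$ for each $\ell$-block. The process
$$P_k=\sum_{\ell\text{-blocks}}\min\big(\osc(J\cap[1,k]),C\beta\big)^2$$
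satisfies the hypotheses of Lemma \ref{tails}(a) with $b=O(\beta^2)$. To see this, apply Doob's inequality to each block that starts after time $k$. Removing a further set of measure $\frac12e^{-10\Lambda}$, we thus get for all these $\ell$ and all $\xi$
$$\sum_{\ell\text{-blocks}}(\osc J)^2\lesssim\Lambda\beta^2.$$

By \eqref{follow}, the same two bounds hold for $\sum_J|\sum_{j\in J}d_j(\theta)|^2$, for every $\theta$. Likewise $\sum_jd_j(\theta)^2\lesssim\Lambda\beta^2$.

We now use the Rademacher--Menshov decomposition. Each interval $[1,k]$ is the union of at most one block of each length and an initial segment of an $\ell_0$-block. We bound the complete blocks by their square functions, and the first element of the initial segment by $S_d$. By Plancherel's theorem these terms contribute
$$\lesssim\beta\Lambda\log(T_\sigma\Lambda/\beta^2)+\beta\Lambda^{3/2}\lesssim\beta L^{3/2}\log^2(8/\beta).$$

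It remains to treat initial segments of $J^\circ$ for the $\ell_0$-blocks $J$. Since $\ell_0\le\sigma^2$, they contain no branching times. For $j$ in such a segment, $d_j$ is therefore supported in $V_{j-1}\cap\Omega_j^\sigma=\Xi_{j-1}^\sigma+E_{j-1}$. Represent each coset by its earliest entry in the list. A given $\xi$ is the representative during an interval $\mathcal J_\xi$ of times, and
$$d_j(D)g=\sum_\xi1_{\mathcal J_\xi}(j)\,d_j(\xi)\,w_\xi\E_{j-1}(w_\xi g).$$
By \eqref{osc} and Lemma \ref{parts}, these terms contribute $\lesssim n_\sigma\sqrt{\Lambda\ell_0}\le\beta$.
\end{proof}

By \eqref{bmo}, the lemma applies to $X^\sigma$ with $\beta=4\sigma$. We apply Lemma \ref{cz} if $q<2$, and sum over $\sigma$. For all $x\in\mathcal G$ outside a set of measure $10^{-3}$ this gives
\begin{equation}\label{crude}
\|X\|_{q}\lesssim_qL^{3/2}N^{1/q-1/2},\qquad1<q\le2.
\end{equation}

\subsection{Removing the logarithm}

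\begin{proposition}\label{nolog}
Let $1<q<2$ and $\gamma=1/q-1/2$. For all $x$ in a set of measure at least $0.9$, and all $F\subseteq G$,
$$\|X^*1_F\|_q\lesssim_qN^\gamma|F|^{1/q}.$$
\end{proposition}

\begin{proof}
We may increase $N$, so we assume it is large in terms of $q$. Let $C_2=\lceil\max(q',1/\gamma)\rceil$ and $\epsilon=\gamma/(10C_2)$. Put
$$m=\lceil N^{3\epsilon}\rceil,\qquad B=m^{C_2},\qquad\text{so that}\quad m^2\le B,\quad B^3\le N^\gamma.$$
Let $\eta$ be the power of two in $(N^{-\epsilon}/2,N^{-\epsilon}]$. In this proof $V_l$, $\rho_j$, $\nu_j$, $R$ and $c_j$ refer to $\sigma=\eta$. We take $x\in\mathcal G$ satisfying \eqref{crude} and $\sum\nu_j^2\le100N$. Three more sets of measure at most $0.01$ will be removed, none of them depending on $F$.

\smallskip
\emph{Step 1: the decomposition.} Let $s_1<s_2<\cdots$ be the times at which $\lfloor c_j/\eta^2\rfloor$ increases, and let $s_0=0$. These times include all branching times. By \eqref{good} there are fewer than $m$ of them, so $R<m$. Their terms $X_j$ contribute at most $m\le N^\gamma$ to the norm.

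Let $J_i$ be the set of times strictly between $s_i$ and $s_{i+1}$; the last such set runs up to $K$. Membership in $J_i$ is predictable, and $\sum_{j\in J_i}\rho_j^2\le\eta^2$. For $j\in J_i$ write $X_j=Y_j+Z_j+Z_j'$ and $Y_j=\widetilde Y_j+Y_j'$, where
$$Y_j=X_j1_{V_{j-1}},\quad\widetilde Y_j=X_j1_{V_{s_i}},\quad Z_j=\sum_{\sigma\ge\eta}X_j^\sigma1_{V_{j-1}^c},\quad Z_j'=\sum_{\sigma<\eta}X_j^\sigma1_{V_{j-1}^c}.$$
These five sequences are set to zero at the times $s_i$. A superscript $(i)$ denotes restriction to $J_i$.

For $\sigma\ge\eta$ the multiplier $X_j^\sigma$ is supported in $\Omega_j^\eta\subseteq V_j$. So \eqref{doob} and Lemma \ref{cz} give
$$\|Z\|_q\lesssim\sum_\sigma\sigma n_\sigma^\gamma\lesssim N^\gamma.$$

Next apply Lemma \ref{two} to the $\sigma$-components of $Z'$ with $\beta=4\sigma$, and to those of $Y^{(i)}$, $i<m$, with $\beta=\min(\eta,4\sigma)$. The latter choice is allowed by \eqref{bmo} and \eqref{kernel}. After removing a set of measure at most $0.01$ we have
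\begin{equation}\label{small}
\|Z'\|_2+\max_i\|Y^{(i)}\|_2\lesssim\eta L^5.
\end{equation}

For $j\in J_i$ we have $Y_j'(D)g=Y_j(D)g_i$, where $g_i=(P_{V_{s_{i+1}}}-P_{V_{s_i}})g$; for the last block take $V_{s_{i+1}}=G$. The $g_i$ are orthogonal, and the block sums $\sum_{j\in J_i}Y_j(D)g_i$ are martingale differences in $i$. We use Doob's inequality for the complete blocks and a square sum over $i$ for the incomplete ones. By \eqref{small} this gives $\|Y'\|_2\lesssim\eta L^5$.

We can thus bound $X^*1_F$ by the terms at the times $s_i$, plus $Z^*1_F+\widetilde Y^*1_F$, plus
$$h=\min\big(X^*1_F,\ (Z')^*1_F+(Y')^*1_F\big).$$
Fix $1<q_0<q$ and write $1/q=(1-\vartheta)/q_0+\vartheta/2$. By H\"older's inequality and \eqref{crude},
$$\|h\|_q\le\|h\|_{q_0}^{1-\vartheta}\|h\|_2^\vartheta\lesssim L^5\eta^\vartheta N^\gamma|F|^{1/q}\lesssim N^\gamma|F|^{1/q}.$$
Only $\widetilde Y^*1_F$ remains.

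\smallskip
\emph{Step 2: kernels and square function.} For $j\in J_i$ and $s=s_i$ we have
$$\widetilde Y_j(D)g(z)=\E_{y\in I_s(z)}\kappa_j(z+y)g(y),\qquad\kappa_j=\sum_{\theta\in V_s/E_s}\widetilde Y_j(\theta)w_\theta\quad\text{on }H_s.$$
The function $\kappa_j$ is invariant under $V_s^\perp$. There are no branching times in $J_i$, so $V_s\cap E_{j-1}=E_s$. Hence $V_s/E_s$ embeds in $V_{j-1}/E_{j-1}$. By \eqref{kernel}, the norms of $\kappa_j$ on $H_s$ satisfy $\|\kappa_j\|_1\le\rho_j$ and $\|\kappa_j\|_2\le\nu_j$. By H\"older's inequality,
\begin{equation}\label{kq}
\sum_{j\in J_i}\|\kappa_j\|_2^2\le100N,\qquad\sum_{j\in J_i}\|\kappa_j\|_q^2\le(100N)^{2/q'}.
\end{equation}

Also $\widetilde Y_j(D)=P_{V_{s_i}}Y_j(D)$. Stein's inequality \cite{St} says that applying an increasing sequence of conditional expectations termwise is a bounded operation on $L^q(\ell^2)$. Together with Lemma \ref{square} it gives, outside a set of measure $0.01$,
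\begin{equation}\label{sq}
\|S_{\widetilde Y}1_F\|_q\lesssim\|S_Y1_F\|_q\lesssim N^\gamma|F|^{1/q}.
\end{equation}

\smallskip
\emph{Step 3: sampling.} Put $\alpha=B/N$ and $\mu=\alpha/B^2$. Call an interval $Q$ of level $s_i$ \emph{sparse} if $|F\cap Q|\le\alpha|Q|$. Let $F_i$ be the part of $F$ lying in such intervals.

The remaining intervals of level $s_i$ have total measure at most $|F|/\alpha$. The operators $(\widetilde Y^{(i)})^*$ and $S_{\widetilde Y^{(i)}}$ act separately on the intervals of level $s_i$. By \eqref{small} their $L^2$ norms are $O(1)$. So H\"older's inequality gives
\begin{equation}\label{dense}
\begin{split}
\sum_i\big\|(\widetilde Y^{(i)})^*1_{F\setminus F_i}+S_{\widetilde Y^{(i)}}1_{F\setminus F_i}\big\|_q&\lesssim m\alpha^{-\gamma}|F|^{1/q}\\
&\le N^\gamma|F|^{1/q}.
\end{split}
\end{equation}

For each sparse $Q$ make $B^2$ independent trials. With probability $|F\cap Q|/(\alpha|Q|)$ a trial yields a uniformly random point of $F\cap Q$, and otherwise it yields nothing. Let $\Gamma_Q$ be the resulting multiset, and let $\Gamma_Q=\emptyset$ if $Q$ is not sparse. Define
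$$u_j(z)=\mu\sum_{y\in\Gamma_Q}\kappa_j(z+y),\qquad j\in J_i,\quad Q=I_{s_i}(z),$$
and $u_j=0$ at the times $s_i$. Then $\E_\Gamma u_j=\widetilde Y_j(D)1_{F_i}$. With $u^*=u_K^*$, Jensen's inequality and \eqref{dense} reduce the proposition to
\begin{equation}\label{goal}
\E_\Gamma\|u^*\|_q\lesssim N^\gamma|F|^{1/q}.
\end{equation}

The space $L^q(\ell^2)$ has type $q$. Summing over the independent trials and using \eqref{kq}, we find
$$\E_\Gamma\Big\|\Big(\sum_{j\in J_i}|u_j-\E_\Gamma u_j|^2\Big)^{1/2}\Big\|_q^q\lesssim|F|\mu^{q-1}N^{q/2}.$$
Now $m\mu^{1/q'}N^{1/2}=mB^{-1/q'}N^\gamma\le N^\gamma$. Combining this with \eqref{sq} and \eqref{dense} gives
\begin{equation}\label{su}
\E_\Gamma\Big\|\Big(\sum_ju_j^2\Big)^{1/2}\Big\|_q\lesssim N^\gamma|F|^{1/q}.
\end{equation}

\smallskip
\emph{Step 4: a union bound.} Let $\Phi_j$ be given by Lemma \ref{path}, applied at each point $z$. We claim the following. Outside a set of $x$ of measure $0.01$, for every $i$, every interval $Q$ of level $s_i$, and every choice of multisets with at most $B^2$ points each,
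\begin{equation}\label{dev}
\Big|\sum_{j\in J_i}\E_{z\in Q}\Phi_j(z)u_j(z)\Big|\lesssim B^{3/2}N^{1/q'}\,\mu\,\#\Gamma_Q\,\|u^*\|_{L^q(Q)}^{q-1}.
\end{equation}

A \emph{label} is an array $\lambda=(\lambda_{i,n})$, $0\le i<m$, $1\le n\le B^2$, with entries in $\{0,\dots,2^m\}$. There are at most $e^{2B^3}$ labels. Fix an ordering of $G$, and order the cosets of $V_{s_i}^\perp$ in $I_{s_i}(x)$ by their first points. Let $y_{i,n}$ be the first point of the $\lambda_{i,n}$-th coset. Omit it if $\lambda_{i,n}=0$ or if there is no such coset, and let $n_i$ be the number of points retained. These points are known at time $s_i$. Put
$$u_j^\lambda(z)=\mu\sum_n\kappa_j(x+y_{i,n}+z),\qquad j\in J_i,\quad z\in H_{s_i}.$$
By \eqref{md}, $u_j^\lambda$ is $r_j(x)$ times a predictable function. All earlier terms are also defined on $H_{s_i}$. Hence the corresponding $\Phi_j^\lambda$ is predictable, and so is
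$$h_j=\|(u^\lambda)^*_{j-1}\|_{L^q(H_{s_i})}^{q-1},$$
which is nondecreasing for $j\in J_i$. With $0/0=0$, the numbers
$$b_j=1_{J_i}(j)\,\frac{\E_{z\in H_{s_i}}\Phi_j^\lambda(z)u_j^\lambda(z)}{h_j\mu n_i}$$
are martingale differences in $x$, and $|b_j|\le2q\|\kappa_j\|_q$.

Apply Lemma \ref{tails}(b) with $\Lambda=10B^3$ and with $v$ given by \eqref{kq}. Outside a set of measure $0.01$, all partial sums of the $b_j$ are $O(B^{3/2}N^{1/q'})$, for all $i$ and $\lambda$. Summation by parts against the monotone sequence $h_j$ now gives \eqref{dev} for $u^\lambda$ on $H_{s_i}$, with $n_i$ in place of $\#\Gamma_Q$.

Finally, take any $Q$ of level $s_i$ and any $z_0\in Q$. For $i'\le i$ and $y\in\Gamma_{I_{s_{i'}}(z_0)}$, the point $x+z_0+y$ lies in $I_{s_{i'}}(x)$. This interval contains at most $2^R\le2^m$ cosets of $V_{s_{i'}}^\perp$. Let $\lambda$ record the cosets of all these points. Then $u_j(z_0+z)=u_j^\lambda(z)$ for $z\in H_{s_i}$ and $j\in J_0\cup\dots\cup J_i$. This proves the claim.

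\smallskip
\emph{Step 5: conclusion.} Integrate Lemma \ref{path} in $z$, insert \eqref{dev}, and use H\"older's inequality. After dividing by $\|u^*\|_q^{q-1}$ we get
$$\|u^*\|_q\lesssim\Big\|\Big(\sum_ju_j^2\Big)^{1/2}\Big\|_q+B^{3/2}N^{1/q'}\sum_i\Big(\sum_{Q\text{ of level }s_i}|Q|(\mu\,\#\Gamma_Q)^q\Big)^{1/q}.$$
We have $\mu\,\#\Gamma_Q\le\alpha$ and $\E_\Gamma\,\mu\,\#\Gamma_Q\le|F\cap Q|/|Q|$. So the last term has expectation at most
$$mB^{3/2}(N\alpha)^{1/q'}|F|^{1/q}\le B^3|F|^{1/q}\le N^\gamma|F|^{1/q}.$$
Together with \eqref{su}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
We first note that $\|X\|_q\le C\Psi_q(N)$ on a set of measure at least $1/2$. For $q=2$ this is \eqref{crude}. For $q<2$, apply Proposition \ref{nolog} at one exponent on each side of $q$, and use Marcinkiewicz interpolation from restricted type.

The quantity $\|(X_j)_{j\le k}\|_q$ is adapted, since by \eqref{md} the later digits of $x$ only translate the output. It increases by at most $1$ at each step. Stop at the first $k$ for which it exceeds $C\Psi_q(N)$. This happens with probability at most $1/2$. The remaining terms vanish if $k\ge\tau$. Otherwise they form the sequence $X$ for the restriction of $f$ to $I_k(x)$, acting separately on each interval of level $k$. Iterating gives
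$$|\{\|X\|_q>n(C\Psi_q(N)+1)\}|\le2^{-n},$$
and the theorem follows. \qed

\section{Counterexamples}\label{ex}

We prove Theorem \ref{false} in the finite model, without the stopping time $\tau$. Arrange the digits of $G$ in the order
$$D_M,\ j_M,\ D_{M-1},\ j_{M-1},\ \dots,\ D_1,\ j_1,$$
where $j_n$ is a single digit and $D_n$ is a block of $2^n$ digits. Let $U_n\subseteq\F_2^M$ be the span of the first $n$ basis vectors. Let $\pi:G\to\F_2^M$ be a linear map that sends $e_{j_n}$ to the $n$-th basis vector and sends $\{e_j:j\in D_n\}$ bijectively onto $U_n$. Take
$$g=1_{\{\pi=0\}},\qquad f(x)=\sum_{n=1}^Mh_n1_{\mathcal A_n}(\pi x)\,2^{-n/2}\sum_{j\in D_n}r_j(x).$$
Here $h_n>0$, and $\mathcal A_n\subseteq\F_2^M$ meets each coset of $U_n$ at most once. Note that $\|g\|_q=2^{-M/q}$, and that $\pi x$ is independent of the digits of $x$ in the blocks.

Let $j\in D_n$, and let $z$ be uniform in $H_j$ or in $H_{j-1}$. Then $\pi z$ is uniform in $U_n$ and independent of the block digits of $z$. Since $A_l(D)g(y)=\E_{z\in H_l}f(x+z)g(y+z)$, it follows that
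$$a_j(D)g(y)=2^{-3n/2}h_nr_j(x)\,1_{U_n}(\pi y)\,1_{\mathcal A_n}(\pi x+\pi y).$$
Suppose $\pi x\in\mathcal A_n+U_n$. Then this function is supported on a single set $\{\pi y=c\}$, where $c\in U_n$ does not depend on $j\in D_n$. The function $X_j(D)g$ is half the difference between it and its translate by $e_j$. As $\pi e_j$ runs over $U_n$, we conclude that
\begin{equation}\label{lower}
X^*g(y)\ge2^{-1-3n/2}h_n\qquad\text{if }\pi x\in\mathcal A_n+U_n\text{ and }\pi y\in U_n.
\end{equation}

For (i) and (ii), take $\mathcal A_n=\{0\}$ and $h_n=1$. Then $\|f\|_p\le M^{1/2}2^{-M/p}$. By \eqref{lower},
$$\W_{q,\infty}f(x)\gtrsim2^{n(1/q-3/2)}\qquad\text{if }\pi x\in U_n.$$
The case $n=M$ proves (i). On the critical line we get $\|\W_{q,\infty}f\|_p\gtrsim M^{1/p}2^{-M/p}$. Since $p<2$, this proves (ii).

For (iii), let $M=mb$. For $(\ell-1)b<n\le\ell b$ take $h_n=2^{\ell b/p}$, and let $\mathcal A_n$ consist of the vectors whose first $\ell b$ coordinates are $0,\dots,0,1$. These sets are disjoint for different $\ell$, so $\|f\|_p\le m^{1/p}b^{1/2}$.

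Let $\chi_n$ be the indicator of $\{\pi x\in\mathcal A_n+U_n\}$. It has mean $2^{n-\ell b}$, and the families belonging to different $\ell$ are independent. Integrating the $q$-th power of \eqref{lower} over the sets $\{\pi y\in U_n\setminus U_{n-1}\}$ gives
$$(\W_qf)^q\gtrsim\sum_{\ell=1}^m\ \sum_{(\ell-1)b<n\le\ell b}2^{(\ell b-n)q/p}\chi_n.$$
If $p>4/3$, then $p>q$. With $b=1$ we get $\W_qf\gtrsim m^{1/q}$ everywhere, while $\|f\|_p\le m^{1/p}$. If $p=q=4/3$, take $m=2^b$. The sum then has mean $mb$ and variance $O(m^2)$. So for large $b$ we have $\W_qf\gtrsim(mb)^{3/4}$ on half of the space, while $\|f\|_p\le m^{3/4}b^{1/2}$. In both cases the weak type fails. \qed

\section{Main argument}\label{main}

We work in the finite model, again without stopping. Splitting $f$ into its positive and negative parts, we may assume $f\ge0$.

Suppose first that $f\le1$. For $n\ge0$, let $X^{[n]}$ consist of the terms $X_j$ for which
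$$2^{-n-1}<\max_{l<j}\E_lf(x)\le2^{-n}.$$
Then $X=\sum_nX^{[n]}$. The sequence $X^{[n]}$ vanishes for $x$ outside
$$O_n=\{\max_l\E_lf>2^{-n-1}\},$$
and these sets increase with $n$ and satisfy $|O_n|\le2^{n+1}\|f\|_1$. On each maximal interval of $O_n$, the sequence $2^nX^{[n]}$ is the stopped sequence of Section \ref{trees} for the function $2^nf$. Theorem \ref{local} therefore gives, for $1<q\le2$,
\begin{equation}\label{piece}
\int\|X^{[n]}\|_q^a\,dx\lesssim\big(2^{-n}\Psi_q(2^{n+1})\big)^a\,2^n\|f\|_1.
\end{equation}
Taking $a=p$, summing in $n$ and interpolating recovers the $L^p$ bounds for $\W_2$ and $\W_q$ from \cite{DLTT1,Ob}. From now on we take $a=2$.

\subsection{Proof of Theorem \ref{line}}
On the critical line, $2^{-n}\Psi_q(2^{n+1})\sim2^{-n/p}$. Given $\lambda>0$, choose an integer $n_0$ with $2^{n_0}\sim\lambda^{-p}$. The pieces with $n<n_0$ vanish outside a set of measure $O(2^{n_0}\|f\|_1)$. Since $p<2$, \eqref{piece} shows that $\sum_{n\ge n_0}\|X^{[n]}\|_q$ has $L^2$ norm
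$$\lesssim2^{n_0(1/2-1/p)}\|f\|_1^{1/2}.$$
By Chebyshev's inequality, $|\{\|X\|_q>\lambda\}|\lesssim\lambda^{-p}\|f\|_1$ whenever $0\le f\le1$. As $L^{p,\infty}$ is normable, this implies \eqref{rw}.

For \eqref{ww}, write a general $f\ge0$ as $f=\sum_{\ell\in\mathbb Z}2^{\ell/p}f_\ell$, where $f_\ell$ is supported on $\{2^{\ell-1}<f^p\le2^\ell\}$. Then
$$0\le f_\ell\le1,\qquad\sum_\ell2^\ell\|f_\ell\|_1\le2\|f\|_p^p.$$
Let $X^{[\ell,n]}$ be the piece $X^{[n]}$ for $f_\ell$, multiplied by $2^{\ell/p}$. All the pieces with $n\le\ell$ vanish outside a set of measure $O(\|f\|_p^p)$.

Choose $q_\pm$ and $\delta$ as in Lemma \ref{sum}. For $n>\ell$ put
$$b_{\ell,n}(x)=\max_\pm2^{\mp\delta n}\|X^{[\ell,n]}\|_{q_\pm}.$$
By \eqref{piece} at the exponents $q_\pm$,
$$\int b_{\ell,n}^2\,dx\lesssim2^{(n-\ell)(1-2/p)}\,2^\ell\|f_\ell\|_1.$$
Let $b_n=\sum_{\ell<n}b_{\ell,n}$. Minkowski's inequality in the variable $n-\ell$ gives $\int\sum_nb_n^2\,dx\lesssim\|f\|_p^p$. Hence $\sum_nb_n^2\le1$ outside a set of measure $O(\|f\|_p^p)$.

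For $x$ outside these two sets, apply Lemma \ref{sum} to $T_n=\sum_{\ell<n}(X^{[\ell,n]})^*$. It shows that $X^*$ has weak type $(q,q)$ with constant $O(1)$. By homogeneity in $f$, this proves \eqref{ww}. \qed

\subsection{Proof of Theorem \ref{vertex}}
Normalize so that $0\le f\le1$. By \eqref{piece}, for $n_0\ge0$ the function $\sum_{n\ge n_0}\|X^{[n]}\|_2$ has $L^2$ norm
$$\lesssim2^{-n_0/2}(n_0+1)^{3/2}\|f\|_1^{1/2}.$$
If $\lambda>1$, take $n_0=0$. If $\lambda\le1$, take $2^{n_0}\sim\lambda^{-1}\log^{3/2}(2/\lambda)$ and remove $O_{n_0}$. In both cases Chebyshev's inequality gives the distributional estimate.

Now let $f\in L^p$, $1<p\le2$. The part of $f$ where $|f|\le1$ is handled by the $L^2$ bound. For $\ell\ge1$ let $f_\ell$ be the part where $2^{(\ell-1)p'}<|f|\le2^{\ell p'}$, so that $\|f_\ell\|_1\le2^{1-\ell}\|f_\ell\|_p^p$. The distributional estimate gives
$$|\{\W_2f_\ell>2^{-\ell/2}(\ell p')^{3/2}\}|\lesssim\|f_\ell\|_p^p.$$
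Summing over $\ell$, we get $|\{\W_2f>C(p')^{3/2}\}|\lesssim\|f\|_p^p$ with absolute constants. This is the weak $L^p$ bound.

The last assertion follows by the usual argument for Antonov's space \cite{An,SS}. On $[0,1)$ the distributional estimate implies
$$\|\W_2f\|_{L^{1,\infty}[0,1)}\lesssim\|f\|_1\log^{3/2}(2\|f\|_\infty/\|f\|_1).$$
For $i\ge1$ let $f_i$ be the part of $f$ where $2^{2^{i-1}}<|f|\le2^{2^i}$. The right side for $f_i$ is $\lesssim2^{3i/2}(\|f_i\|_1+2^{-2^i})$. Sum these bounds, and the one for the part where $|f|\le2$, using the inequality
$$\Big\|\sum_ih_i\Big\|_{1,\infty}\lesssim\sum_i\log(2+i)\|h_i\|_{1,\infty}$$
from \cite{Ka}. \qed

\end{document}
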